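\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{cite}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bb}{\mathfrak{b}}

\begin{document}
\title[The masses of self-similar solutions to C-F equations]{The possible masses of self-similar solutions to coagulation-fragmentation equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the coagulation kernel $K_0(x^\alpha y^\beta+x^\beta y^\alpha)$, with $0<\alpha\le\beta\le 1<\alpha+\beta$, and the fragmentation rate $a_0x^{\alpha+\beta-1}$, mass-conserving self-similar solutions are known to exist for small masses. We prove that they exist for every mass when $\beta<1$, and we characterise the coefficients for which the set of possible masses is bounded. This set is determined exactly for the multiplicative kernel, where the profile is also shown to be unique, and for all the above kernels when the daughter distribution is a power law. The proof combines a truncation, a blow-up argument, and a comparison principle.
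\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec1}
%%%%%%%%%%%%%%%%

Consider a population of clusters which merge in pairs and break into smaller pieces. In the mean-field description, the density $f(t,x)$ of clusters of size $x>0$ at time $t>0$ solves
\begin{equation}\label{cf}
\begin{split}
\partial_t f(t,x) & = \frac12\int_0^x K(y,x-y)f(t,y)f(t,x-y)\dd y - f(t,x)\int_0^\infty K(x,y)f(t,y)\dd y\\
& \qquad - a(x)f(t,x)+\int_x^\infty a(y)b(x,y)f(t,y)\dd y\ ,
\end{split}
\end{equation}
where $K$ is the coagulation kernel, $a$ the fragmentation rate, and $b$ the daughter distribution. Each elementary event conserves matter, but mass may nevertheless escape to infinite sizes in finite time. Whether this gelation occurs depends on the relative strength of the two mechanisms \cite{BLL19,ELMP03,EMP02}. We study the case in which they are in balance, that is,
\begin{subequations}\label{hyp}
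\begin{gather}
0<\alpha\le\beta\le1\ ,\qquad \lambda:=\alpha+\beta>1\ ,\qquad \gamma:=\lambda-1\ ,\\
K(x,y)=K_0\left(x^\alpha y^\beta+x^\beta y^\alpha\right)\ ,\qquad a(x)=a_0x^\gamma\ ,\qquad K_0>0\ ,\quad a_0>0\ ,
\end{gather}
and $b(x,y)=B(x/y)/y$. As only weak formulations are used, we merely assume that
\begin{equation}
B \text{ is a non-negative Borel measure on } (0,1) \text{ with } \int_0^1 z\,B(\mathrm{d}z)=1\ .
\end{equation}
\end{subequations}
The standard example is the power law
\begin{equation}\label{power}
B(\mathrm{d}z)=(\nu+2)z^\nu\dd z\ ,\qquad \nu>-2\ .
\end{equation}
For $m\in\mathbb{R}$, we set $X_m:=L^1((0,\infty),x^m\mathrm{d}x)$, $M_m(\varphi):=\int_0^\infty x^m\varphi(x)\dd x$, and
\begin{equation*}
\bb_m:=\int_0^1z^m\,B(\mathrm{d}z)\in(0,\infty]\ ,\qquad \bb_{\ln}:=\int_0^1z|\ln z|\,B(\mathrm{d}z)\in(0,\infty]\ .
\end{equation*}

Under \eqref{hyp}, the map $f\mapsto r^2f(r^{-\gamma}t,rx)$ preserves both the equation and the mass $M_1(f)$. It is therefore natural to look for solutions of the form
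\begin{equation}\label{ansatz}
F(t,x)=\sigma(t)^2\varphi(\sigma(t)x)\ ,\qquad \sigma(t):=(1+\gamma t)^{1/\gamma}\ .
\end{equation}
Let $\Theta_1:=\{\vartheta\in W^{1,\infty}(0,\infty):\vartheta(0)=0\}$. For $\vartheta\in\Theta_1$, we put
\begin{equation*}
\chi_\vartheta(x,y):=\vartheta(x+y)-\vartheta(x)-\vartheta(y)\ ,\qquad \omega_\vartheta(x):=\vartheta(x)-\int_0^1\vartheta(xz)\,B(\mathrm{d}z)\ ,
\end{equation*}
and
\begin{equation*}
\mathcal{Q}(\varphi,\vartheta):=\frac12\int_0^\infty\!\!\int_0^\infty K(x,y)\chi_\vartheta(x,y)\varphi(x)\varphi(y)\dd y\dd x-\int_0^\infty a(x)\omega_\vartheta(x)\varphi(x)\dd x\ .
\end{equation*}
These integrals converge absolutely for $\varphi\in X_1\cap X_\lambda$, see \eqref{Kbound} below.

\begin{definition}\label{def1}
A profile is a non-negative and non-zero function $\varphi\in X_1\cap X_\lambda$ such that
\begin{equation}\label{weak}
\int_0^\infty\left[\vartheta(x)-x\vartheta'(x)\right]\varphi(x)\dd x=\mathcal{Q}(\varphi,\vartheta)\ ,\qquad \vartheta\in\Theta_1\ .
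\end{equation}
The set of the masses $M_1(\varphi)$ of all profiles is denoted by $\mathcal{R}$.
\end{definition}

The general existence result available so far is due to Lauren\c{c}ot \cite[Theorem~1.1]{La19}. It requires $\alpha\ge1/2$ and a density $B$ satisfying weighted $L^p$-bounds, as well as $\bb_m<\infty$ for some $m<\alpha$, and it states that
\begin{equation}\label{rhostar}
(0,\varrho_\star)\subset\mathcal{R}\ ,\qquad \varrho_\star:=\frac{a_0\bb_{\ln}}{2K_0\ln2}\ .
\end{equation}
The optimality of $\varrho_\star$ is left open there. The other results we know of concern the multiplicative kernel ($\lambda=2$) and the power law \eqref{power}. For $\nu=-1$, Lauren\c{c}ot and van Roessel \cite{LvR15} obtained a unique profile for every mass. For $\nu=0$, profiles of small mass were observed numerically in \cite{Pi12}, and Vigil and Ziff \cite{VZ89} predicted from the evolution of $M_0(f)$ that the critical mass for the initial value problem is $a_0/K_0$. No global mass-conserving solution exists above this value \cite{BLL19,TV22}. Such solutions were constructed for masses below $\varrho_\star$ in \cite{La19b}, below $a_0/(2K_0)$ by Tran and Van \cite{TV22}, and recently up to $a_0/K_0$ by Van \cite{Va26}. Stationary solutions at the critical mass are classified in \cite{MTV20}. The results of \cite{MTV20,TV22,Va26} rely on a Hamilton--Jacobi equation which is specific to these coefficients, and they do not address the existence of profiles.

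Our aim is to determine $\mathcal{R}$. It is convenient to work with the mass distribution $\mu(\mathrm{d}x)=x\varphi(x)\dd x$. For a non-negative Borel measure $\mu$ on $(0,\infty)$, we set $N_j(\mu):=\int x^j\mu(\mathrm{d}x)$, so that its mass is $N_0(\mu)$. We denote by $\mathcal{Y}$ the set of such measures with $0<N_0(\mu)+N_\gamma(\mu)<\infty$. The mass fluxes through the size $s>0$, upwards by coagulation and downwards by fragmentation, are
\begin{subequations}\label{flux}
\begin{align}
J_C[\mu](s)&:=\iint_{\{x\le s<x+y\}}\frac{K(x,y)}{y}\,\mu(\mathrm{d}x)\mu(\mathrm{d}y)\ ,\\
J_F[\mu](s)&:=\int_{(s,\infty)}a(x)\Lambda\left(\frac sx\right)\mu(\mathrm{d}x)\ ,\qquad \Lambda(t):=\int_{(0,t]}z\,B(\mathrm{d}z)\ .
\end{align}
\end{subequations}
We call $\mu\in\mathcal{Y}$ a \emph{stationary solution} if $J_F[\mu]=J_C[\mu]$ a.e., and a \emph{subsolution} if $J_F[\mu]\le J_C[\mu]$ a.e. With the convention $\inf\emptyset=\infty$, we define
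\begin{equation}\label{rhoc}
\varrho_c:=\inf\{N_0(\mu)\ :\ \mu\text{ is a subsolution}\}\ .
\end{equation}

\begin{theorem}\label{thm}
Assume \eqref{hyp}. If $\bb_{\ln}=\infty$, then there is no profile. If $\bb_{\ln}<\infty$, then $(0,\varrho_c)\subset\mathcal{R}$ and the following statements hold.
\begin{itemize}
\item[(a)] If $\beta<1$ or $\bb_{2-\lambda}=\infty$, then $\mathcal{R}=(0,\infty)$. In all other cases, $\mathcal{R}$ is bounded.
\item[(b)] If $\lambda=2$, then
\begin{equation*}
\mathcal{R}=(0,\varrho_c)\ ,\qquad \varrho_c=\frac{a_0(\bb_0-1)}{K_0}\in(0,\infty]\ ,
\end{equation*}
and each $\varrho\in\mathcal{R}$ is the mass of exactly one profile.
\item[(c)] If $\beta=1$, $\lambda<2$, and $B$ is the power law \eqref{power} with $\bb_{2-\lambda}<\infty$, that is, $\nu>\lambda-3$, then $\mathcal{R}=(0,\varrho_c)$.
\item[(d)] If $\beta=1$, $\lambda<2$, and $\bb_{2-\lambda}<\infty$, then $\varrho_c\ge a_0(\bb_{2-\lambda}-1)/K_0$. If also $\lambda\ge3/2$, then
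\begin{equation}\label{bounds}
\varrho_\star<\frac{a_0}{K_0}\,\frac{\bb_{2-\lambda}-1}{2-2^{2-\lambda}}\le\varrho_c\le\sup\mathcal{R}\le\frac{a_0}{K_0}\min\left\{2(\bb_{2-\lambda}-1),\bb_0-1\right\}\ .
\end{equation}
\end{itemize}
In case \textup{(b)} with $\bb_0<\infty$, and in case \textup{(c)}, stationary solutions exist and all of them have mass $\varrho_c$.
\end{theorem}

The properties of the profiles constructed in \cite{La19} turn out to be shared by all profiles.

\begin{proposition}\label{prop1}
Assume \eqref{hyp} and let $\varphi$ be a profile.
\begin{itemize}
\item[(a)] If $m\in\mathbb{R}$ and $\bb_m<\infty$, which is the case for $m\ge1$, then $\varphi\in X_m$ and $x\mapsto x^{1+m}\varphi(x)$ belongs to $L^\infty(0,\infty)$.
\item[(b)] The function $F$ given by \eqref{ansatz} has constant mass, and it solves \eqref{cf} in the sense that
\begin{equation}\label{weakt}
\int_0^\infty[F(t,x)-\varphi(x)]\vartheta(x)\dd x=\int_0^t\mathcal{Q}(F(\tau),\vartheta)\dd\tau\ ,\qquad t>0\ ,\quad\vartheta\in\Theta_1\ .
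\end{equation}
\end{itemize}
\end{proposition}

\begin{remark}\label{rem1}
In the notation of \cite{La19}, the assumptions of that paper give $\bb_m<\infty$ for all $m>-\nu-1$. Proposition~\ref{prop1}~(a) then yields $\varphi\in X_m$ for these values of $m$, and $\varphi\in L^q((0,\infty),x^{m_1}\mathrm{d}x)$ whenever $q\ge1$ and $m_1+q\nu>-1$. Since dilations are continuous in $X_m$, we have $F\in C([0,\infty),X_m)$. Also, $K(x,y)\varphi(x)\varphi(y)$ is integrable, so that \eqref{weakt} extends by dominated convergence to the test functions $\vartheta$ used in \cite{La19}, which satisfy $|\vartheta(x)|\le C\min\{1,x^{m_1}\}$. All the conclusions of \cite[Theorem~1.1]{La19} thus hold with $\varrho_c$ in place of $\varrho_\star$, and $\varrho_c>\varrho_\star$ for all the coefficients considered there.
\end{remark}

Theorem~\ref{thm} shows that no smallness condition is needed unless $\beta=1$. For instance, $K(x,y)=(xy)^{\lambda/2}$ has profiles of every mass as soon as $\lambda\in(1,2)$. For the power laws \eqref{power}, the theorem identifies $\mathcal{R}$ for all values of $\alpha$, $\beta$, and $\nu$. In the case $\lambda=2$, $\nu=0$, it replaces $\varrho_\star=a_0/(4K_0\ln2)$ by the sharp value $a_0/K_0$. For $\beta=1$, $\lambda=3/2$, and $\nu=0$, it gives $0.56<K_0\varrho_c/a_0\le2/3$, whereas $K_0\varrho_\star/a_0\approx0.36$. Two questions are not settled here. First, in case (d), when $B$ is not a power law, we do not know whether $\mathcal{R}$ is an interval, and we only have bounds on its supremum. Second, we do not prove uniqueness for $\lambda<2$.

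We now outline the proof. The construction in \cite{La19} goes through a set which is invariant for the evolution equation in scaling variables, and so it is restricted to data which do not gel. We avoid the evolution equation and work with the flux form of \eqref{weak}, see Section~\ref{sec2}. In Section~\ref{sec3}, a truncated version of this equation is solved for an arbitrary mass. When the truncation is removed, either the solutions converge to a profile, or part of their mass moves to infinity and a rescaling produces a subsolution. In Section~\ref{sec4}, we show that subsolutions do not exist when $\beta<1$ or $\bb_{2-\lambda}=\infty$, and we bound their mass from below otherwise. Section~\ref{sec5} contains the uniqueness proof for $\lambda=2$ and a comparison principle which shows that $\varrho_c$ is sharp for power laws. The pieces are assembled in Section~\ref{sec6}.

Several of the tools are borrowed. The flux formulation is classical, see \cite{vDE88,La19}. Truncations and fixed point theorems are used to construct steady states in \cite{EMRR05}, and are combined with flux estimates in \cite{FLNV21}. Deriving a priori bounds from a rescaling and a Liouville theorem is the method of Gidas and Spruck \cite{GS81}. Section~\ref{sec5} uses the Bernstein transform, as in \cite{MP04,LvR15,TV22}, and the sliding method \cite{BN91}.

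%%%%%%%%%%%%%%%%
\section{Mass fluxes}\label{sec2}
%%%%%%%%%%%%%%%%

From now on, \eqref{hyp} is in force and $a_0=K_0=1$. This is no restriction. The general case is recovered by taking the image of $\mu$ under $x\mapsto a_0^{-1/\gamma}x$ and multiplying it by $a_0/K_0$, which multiplies all masses by $a_0/K_0$. We omit the argument $\mu$ in $J_C$, $J_F$, and $N_j$ when no confusion can arise.

\subsection{Flux formulation}

Let $\mu\in\mathcal{Y}$ and let $\psi$ be locally Lipschitz continuous on $(0,\infty)$. By the theorems of Tonelli and Fubini,
\begin{align}
\int_0^\infty J_C\,\psi'\dd s&=\iint\frac{K(x,y)}{y}\left[\psi(x+y)-\psi(x)\right]\mu(\mathrm{d}x)\mu(\mathrm{d}y)\ ,\label{JC}\\
\int_0^\infty J_F\,\psi'\dd s&=\int x^\gamma\int_0^1\left[\psi(x)-\psi(xz)\right]z\,B(\mathrm{d}z)\,\mu(\mathrm{d}x)\ ,\label{JF}
\end{align}
provided that $\psi'\ge0$ or that the left-hand side converges absolutely. In particular, for $j\in\mathbb{R}$,
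\begin{equation}\label{JFmom}
\int_0^\infty J_F(s)s^{j-1}\dd s=c_jN_{j+\gamma}\ ,\qquad c_j:=\int_0^1\Lambda(t)t^{j-1}\dd t=
\begin{cases}(1-\bb_{1+j})/j\ ,&j\ne0\ ,\\ \bb_{\ln}\ ,&j=0\ .\end{cases}
\end{equation}
The numbers $c_j$ are positive, non-increasing in $j$, and finite for $j>0$. We also note that $J_F\le N_\gamma$ and that, since $\alpha\le\beta\le1$,
\begin{equation}\label{Kbound}
K(x,y)\le2\min\{x,y\}^\gamma\max\{x,y\}\ .
\end{equation}

\begin{lemma}\label{lemJC}
For $j\ge0$, there is $C_j>0$ such that
\begin{equation*}
\int_0^\infty J_C(s)s^{j-1}\dd s\le C_jN_\gamma N_j\ ,\qquad\mu\in\mathcal{Y}\ .
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{JC}, it suffices to estimate $y^{-1}K(x,y)\int_x^{x+y}s^{j-1}\dd s$. For $y\le x$, \eqref{Kbound} bounds this quantity by a multiple of $y^\gamma x^j$. For $y\ge x$, it is at most $2x^\gamma\int_x^{2y}s^{j-1}\dd s$, and hence at most a multiple of $x^\gamma y^j$ if $j>0$, and of $y^\gamma$ if $j=0$.
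\end{proof}

\begin{lemma}\label{lemflux}
Let $\varphi\in X_1\cap X_\lambda$ be non-negative and non-zero, and set $\mu(\mathrm{d}x)=x\varphi(x)\dd x$. Then $\varphi$ is a profile if and only if
\begin{equation}\label{eq}
s^2\varphi(s)+J_C(s)=J_F(s)\quad\text{for a.e. }s>0\ .
\end{equation}
In that case, $\bb_{\ln}<\infty$.
\end{lemma}

\begin{proof}
For $\vartheta\in\Theta_1$ and $\psi(x):=\vartheta(x)/x$, we have $|\psi'(x)|\le2\|\vartheta'\|_\infty/x$, $\vartheta-x\vartheta'=-x^2\psi'$, and
\begin{equation}\label{sym}
\chi_\vartheta(x,y)=x[\psi(x+y)-\psi(x)]+y[\psi(x+y)-\psi(y)]\ .
\end{equation}
By Lemma~\ref{lemJC}, $J_C\psi'$ is integrable. If $J_F\psi'$ is integrable too, then \eqref{JC}, \eqref{JF}, and the symmetry of $K$ show that the identity \eqref{weak} reads
\begin{equation*}
\int_0^\infty\left[s^2\varphi(s)+J_C(s)-J_F(s)\right]\psi'(s)\dd s=0\ .
\end{equation*}
Every function in $C_c(0,\infty)$ is of the form $\psi'$ for some $\vartheta\in\Theta_1$, so that profiles satisfy \eqref{eq}. Conversely, \eqref{eq} and Lemma~\ref{lemJC} imply that $J_F(s)/s$ is integrable. This gives \eqref{weak} for all $\vartheta\in\Theta_1$, as well as $\bb_{\ln}<\infty$ by \eqref{JFmom}.
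\end{proof}

\subsection{Moment estimates}

\begin{lemma}\label{lemmom}
If $\mu$ is a subsolution or the mass distribution of a profile, then $N_j(\mu)<\infty$ for all $j\ge0$.
\end{lemma}

\begin{proof}
In both cases, \eqref{JFmom} and Lemma~\ref{lemJC} give $c_jN_{j+\gamma}\le(1+C_jN_\gamma)N_j$ for $j>0$. We apply this inequality successively with $j=\gamma,2\gamma,\dots$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop1}]
(a) By \eqref{eq} and \eqref{JFmom}, $N_j\le c_jN_{j+\gamma}$ for all $j\in\mathbb{R}$. If $\bb_m<\infty$ and $m<1$, then $c_j<\infty$ for all $j\ge m-1$. Finitely many iterations and Lemma~\ref{lemmom} then give $M_m(\varphi)=N_{m-1}<\infty$. For $m\ge1$, this is Lemma~\ref{lemmom} itself. Next, $\Lambda(t)\le\max\{1,\bb_m\}t^{1-m}$ for $t\in(0,1)$, whence
\begin{equation*}
s^2\varphi(s)\le J_F(s)\le\max\{1,\bb_m\}M_{m+\gamma}(\varphi)s^{1-m}\ .
\end{equation*}

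(b) Clearly $M_1(F(t))=M_1(\varphi)$. With $\vartheta_\sigma(x):=\vartheta(x/\sigma)$, we have $\int F\vartheta\dd x=\sigma\int\varphi\vartheta_\sigma\dd x$. The time derivative of this quantity is $\sigma'\int[\vartheta_\sigma-x\vartheta_\sigma']\varphi\dd x$. By \eqref{weak}, the relation $\sigma'=\sigma^{1-\gamma}$, and homogeneity, it equals $\sigma^{1-\gamma}\mathcal{Q}(\varphi,\vartheta_\sigma)=\mathcal{Q}(F,\vartheta)$.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Self-similar solutions: a truncated problem}\label{sec3}
%%%%%%%%%%%%%%%%

In this section and the following ones, we assume that $\bb_{\ln}<\infty$. For $h\in(0,1/2)$, we confine the sizes to $I_h:=[h,1/h]$ and replace the first term of \eqref{eq} by
\begin{equation*}
D_h[\mu](s):=\frac1h\,\mu\big(\{x\ :\ x\le s<(1+h)x\}\big)\ .
\end{equation*}
An \emph{$h$-profile} is a measure $\mu\in\mathcal{Y}$ supported in $I_h$ such that $D_h+J_C=J_F$ a.e.\ in $I_h$. A \emph{$0$-profile} is the mass distribution of a profile $\varphi$, and we then set $D_0(s):=s^2\varphi(s)$. For $h\in[0,1/2)$, we have
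\begin{equation}\label{Dh}
\int_0^\infty D_h\,\psi'\dd s=\int x\int_0^1\psi'(x+thx)\dd t\,\mu(\mathrm{d}x)\ .
\end{equation}
If $\mu$ is supported in $I_h$, then $J_F$ vanishes on $(1/h,\infty)$, while $D_h$ and $J_C$ vanish on $(0,h)$. Consequently, with $1/0=\infty$, every $h$-profile satisfies
\begin{equation}\label{twoineq}
J_F\le D_h+J_C\ \text{ a.e.\ in }(h,\infty)\ ,\qquad D_h+J_C\le J_F\ \text{ a.e.\ in }(0,1/h)\ .
\end{equation}

The purpose of this section is to establish the following alternative.

\begin{proposition}\label{propalt}
For $n\ge1$, let $\mu_n$ be an $h_n$-profile, where $h_n\in[0,1/2)$. Assume that $h_n\to0$ and $N_0(\mu_n)\to\varrho\in(0,\infty)$. Then either $\varrho\in\mathcal{R}$, or there is a subsolution of mass at most $\varrho$. If $h_n=0$ for all $n$, then this subsolution can be chosen to be a stationary solution.
\end{proposition}

\subsection{Existence}

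\begin{lemma}\label{lemex}
For all $h\in(0,1/2)$ and $\varrho>0$, there is an $h$-profile of mass $\varrho$.
\end{lemma}

\begin{proof}
The set $\mathcal{P}$ of non-negative measures of mass $\varrho$ on $I_h$ is convex and weakly-$*$ compact. We extend each $\psi\in C(I_h)$ to a continuous function which is constant on each side of $I_h$. For $\mu\in\mathcal{P}$, we define a signed measure $\mathcal{A}\mu$ on $I_h$ by
\begin{align*}
\langle\mathcal{A}\mu,\psi\rangle&:=\int\frac{\psi(x+hx)-\psi(x)}{h}\,\mu(\mathrm{d}x)+\iint\frac{K(x,y)}{y}[\psi(x+y)-\psi(x)]\,\mu(\mathrm{d}x)\mu(\mathrm{d}y)\\
&\qquad+\int x^\gamma\int_0^1[\psi(xz)-\psi(x)]\,z\,B(\mathrm{d}z)\,\mu(\mathrm{d}x)\ .
\end{align*}
Then $\langle\mathcal{A}\mu,1\rangle=0$ and $\mathcal{A}\mu\ge-A\mu$, where $A:=h^{-1}+h^{-\gamma}+\varrho\max_{I_h\times I_h}K(x,y)/y$. Hence $\mu\mapsto\mu+A^{-1}\mathcal{A}\mu$ maps $\mathcal{P}$ into itself. It is weakly-$*$ continuous because the integrands are continuous, and so it has a fixed point $\mu$ by the Schauder--Tychonoff theorem. For $\psi\in C^1(I_h)$, the identity $\langle\mathcal{A}\mu,\psi\rangle=0$ is $\int_{I_h}(D_h+J_C-J_F)\psi'\dd s=0$, by \eqref{JC}, \eqref{JF}, and \eqref{Dh}.
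\end{proof}

\subsection{Estimates for large and small sizes}

A small mass in the tail is enough to control a superlinear moment. The splitting used in the next proof is that of \cite[Lemma~2.6]{La19}. We set $\eta:=c_1/(2C_1)$, with $c_1$ and $C_1$ as in \eqref{JFmom} and Lemma~\ref{lemJC}.

\begin{lemma}\label{lemlarge}
For $R>0$, there is $C(R)>0$ with the following property. If $h\in[0,1/2)$, $L\ge1$, and $\mu$ is an $h$-profile with $N_0(\mu)\le R$ and $\mu((L,\infty))\le\eta$, then $N_\lambda(\mu)\le C(R)L^\lambda$.
\end{lemma}

\begin{proof}
The number $Z:=L^{-\lambda}N_\lambda$ is finite, by Lemma~\ref{lemmom} if $h=0$. We integrate the first inequality in \eqref{twoineq} over $(h,\infty)$ and use $J_F\le N_\gamma$ on $(0,h)$. By \eqref{JFmom}, \eqref{Dh}, and Lemma~\ref{lemJC},
\begin{equation*}
c_1N_\lambda\le N_\gamma+N_1+C_1N_\gamma N_1\ .
\end{equation*}
For $j\in\{\gamma,1\}$, H\"older's inequality on $(L,\infty)$ gives $N_j\le L^j(R+\eta^{1-j/\lambda}Z^{j/\lambda})$. Since $\gamma+1=\lambda$ and $L\ge1$, we obtain
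\begin{equation*}
c_1Z\le C_1\eta Z+C'(R)\left(1+Z^{\gamma/\lambda}+Z^{1/\lambda}\right)\ .
\end{equation*}
As $C_1\eta=c_1/2$ and the last two exponents are smaller than one, this bounds $Z$.
\end{proof}

\begin{lemma}\label{lemsmall}
Set $\Xi(t):=\int_0^{\min\{t,1\}}\Lambda(s)s^{-1}\dd s$ for $t>0$. If $h\in[0,1/2)$ and $\mu$ is an $h$-profile, then
\begin{equation*}
\mu((0,r])\le2\bb_{\ln}r^{\gamma/2}N_0+2\,\Xi(2\sqrt r)N_\gamma\ ,\qquad r\in(0,1/2)\ .
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{Dh} and the second inequality in \eqref{twoineq},
\begin{equation*}
\frac12\,\mu((0,r])\le\int_0^{2r}D_h(s)\frac{\mathrm{d}s}{s}\le\int_0^{2r}J_F(s)\frac{\mathrm{d}s}{s}=\int x^\gamma\,\Xi\left(\frac{2r}{x}\right)\mu(\mathrm{d}x)\ .
\end{equation*}
We split the last integral at $x=\sqrt r$ and use $\Xi\le\bb_{\ln}$.
\end{proof}

\subsection{Compactness}

\begin{proof}[Proof of Proposition~\ref{propalt}]
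\emph{Step 1: Convergence of the fluxes.} Let $(\tilde\mu_n)$ be a sequence in $\mathcal{Y}$ along which $N_0+N_\lambda$ is bounded. A subsequence converges narrowly on $[0,\infty)$, and we denote the restriction of its limit to $(0,\infty)$ by $\mu$. Then $N_0(\mu)+N_\lambda(\mu)<\infty$. Let $\psi'\in C_c(0,\infty)$.

The integrand in \eqref{JC} is $K(x,y)\int_0^1\psi'(x+ty)\dd t$. It is continuous on $[0,\infty)^2$ and vanishes on both axes, because $\alpha>0$. It is also bounded, since it vanishes for large $x$, is at most $CK(x,y)/(1+y)$ in absolute value, and $\beta\le1$. The function of $x$ integrated in \eqref{JF} is continuous and bounded by $Cx^\gamma$, with $0<\gamma<\lambda$. Therefore, along the subsequence,
\begin{equation}\label{conv}
\int_0^\infty J_C[\tilde\mu_n]\psi'\dd s\to\int_0^\infty J_C[\mu]\psi'\dd s\ ,\qquad\int_0^\infty J_F[\tilde\mu_n]\psi'\dd s\to\int_0^\infty J_F[\mu]\psi'\dd s\ .
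\end{equation}
Finally, the integrand in \eqref{Dh} converges uniformly to $x\psi'(x)$ as $h\to0$.

Now let $L_n$ be the smallest $L\ge1$ such that $\mu_n((L,\infty))\le\eta$. After extraction, either $(L_n)$ is bounded or $L_n\to\infty$.

\emph{Step 2: The sequence $(L_n)$ is bounded.} Then $N_\lambda(\mu_n)$ is bounded by Lemma~\ref{lemlarge}, and we apply Step~1 with $\tilde\mu_n=\mu_n$. As $\bb_{\ln}<\infty$, we have $\Xi(t)\to0$ as $t\to0$. By Lemma~\ref{lemsmall}, the limit has no atom at the origin, so that $N_0(\mu)=\varrho$. Passing to the limit in the equation gives
\begin{equation*}
\int x\psi'(x)\,\mu(\mathrm{d}x)=\int_0^\infty(J_F[\mu]-J_C[\mu])\psi'\dd s\ ,\qquad\psi'\in C_c(0,\infty)\ .
\end{equation*}
Hence $\mu(\mathrm{d}x)=x\varphi(x)\dd x$ for a function $\varphi$ satisfying \eqref{eq}, and $\varrho\in\mathcal{R}$ by Lemma~\ref{lemflux}.

\emph{Step 3: $L_n\to\infty$.} Let $\tilde\mu_n$ be the image of $\mu_n$ under $x\mapsto x/L_n$. By Lemma~\ref{lemlarge}, $N_\lambda(\tilde\mu_n)$ is bounded, and Step~1 applies. As soon as $L_n>1$, the minimality of $L_n$ gives $\tilde\mu_n([1,\infty))\ge\eta$. Thus $\mu([1,\infty))\ge\eta$, so that $\mu\in\mathcal{Y}$, and $N_0(\mu)\le\varrho$. By homogeneity, the first inequality in \eqref{twoineq} becomes
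\begin{equation*}
J_F[\tilde\mu_n]\le L_n^{-\gamma}D_{h_n}[\tilde\mu_n]+J_C[\tilde\mu_n]\quad\text{a.e.\ in }(h_n/L_n,\infty)\ ,
\end{equation*}
with equality if $h_n=0$. We test it with a non-negative $\psi'\in C_c(0,\infty)$. The contribution of $D_{h_n}$ is $O(L_n^{-\gamma})$ by \eqref{Dh}. It then follows from \eqref{conv} that $J_F[\mu]\le J_C[\mu]$ a.e., with equality if $h_n=0$ for all $n$.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Bounds on the critical mass}\label{sec4}
%%%%%%%%%%%%%%%%

We now integrate the fluxes against $s^{-\lambda}$, a weight for which the result is invariant under dilations. Define
\begin{equation*}
g(t):=\left(t^{\alpha-1}+t^{\beta-1}\right)\left(1-(1+t)^{-\gamma}\right)\ ,\qquad t>0\ .
\end{equation*}
This function is continuous, positive, and bounded, with $g(0+)=0$. Its limit $g(\infty)$ at infinity equals $0$ if $\beta<1$, equals $1$ if $\alpha<\beta=1$, and equals $2$ if $\alpha=\beta=1$. For $\mu\in\mathcal{Y}$ and $r\in(0,\infty]$, the definition \eqref{flux} and Tonelli's theorem give
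\begin{align}
\gamma\int_0^rJ_F(s)s^{-\lambda}\dd s&\ge(\bb_{2-\lambda}-1)\,\mu((0,r))\ ,\label{critF}\\
\gamma\int_0^rJ_C(s)s^{-\lambda}\dd s&\le\int_{(0,r)}\int g\left(\frac yx\right)\mu(\mathrm{d}y)\,\mu(\mathrm{d}x)\ ,\label{critC}
\end{align}
with equalities for $r=\infty$. In \eqref{critF}, we have discarded the sizes $x\ge r$ and used $\gamma c_{-\gamma}=\bb_{2-\lambda}-1>0$. In \eqref{critC}, we have used that only sizes $x\le s$ contribute to $J_C(s)$.

\subsection{A Liouville theorem}

\begin{proposition}\label{propliou}
Every subsolution satisfies $\bb_{2-\lambda}-1\le g(\infty)N_0(\mu)$. In particular, there is no subsolution if $\beta<1$ or $\bb_{2-\lambda}=\infty$.
\end{proposition}

\begin{proof}
We first check that $\mu((0,r))>0$ for all $r>0$. Otherwise, the support of $\mu$ has a smallest element $x_0>0$, and $J_C=0$ on $(0,x_0)$. Choose $t_0\in(0,1)$ with $\Lambda(t_0)>0$, and $x_1\in(x_0,x_0/t_0)$. For $s\in(t_0x_1,x_0)$, we have $J_F(s)\ge x_0^\gamma\Lambda(t_0)\mu([x_0,x_1])>0$, which contradicts $J_F\le J_C$.

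We may therefore divide by $\mu((0,r))$ in \eqref{critF} and \eqref{critC}, and we find
\begin{equation*}
\bb_{2-\lambda}-1\le\sup_{x\in(0,r)}\int g\left(\frac yx\right)\mu(\mathrm{d}y)\ ,\qquad r>0\ .
\end{equation*}
By dominated convergence, the right-hand side tends to $g(\infty)N_0(\mu)$ as $r\to0$.
\end{proof}

\subsection{Explicit bounds when $\beta=1$}

In this subsection, we assume that $\beta=1$, set $m:=2-\lambda\in[0,1)$, and assume that $\bb_m<\infty$. We introduce
\begin{equation*}
G(x,y):=g\left(\frac yx\right)+g\left(\frac xy\right)=\left(x^{-m}+y^{-m}\right)\left(x^m+y^m-(x+y)^m\right)\ .
\end{equation*}
The properties of $g$ imply that $0<\inf G\le\sup G<\infty$.

\begin{lemma}\label{lemG}
If $m=0$, then $G\equiv2$. If $m\in(0,1/2]$, then $1\le G\le2(2-2^m)$.
\end{lemma}

\begin{proof}
The first statement is obvious. For the second, we need the inequality
\begin{equation}\label{elem}
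x^\kappa+y^\kappa-(x+y)^\kappa\le(2-2^\kappa)(xy)^{\kappa/2}\ ,\qquad\kappa\in(0,1]\ ,
\end{equation}
whose logarithmic counterpart is \cite[Lemma~2.3]{La19b}. By homogeneity and symmetry, we may take $x=e^s$ and $y=e^{-s}$ with $s\ge0$. Equality holds at $s=0$. The derivative of the left-hand side with respect to $s$ is $\kappa e^{\kappa s}H(\kappa)$, where
\begin{equation*}
H(\kappa):=1-w^\kappa-(1-w)(1+w)^{\kappa-1}\ ,\qquad w:=e^{-2s}\ .
\end{equation*}
The function $H$ is concave, $H(1)=0$, and $H'(1)=-w\ln w-(1-w)\ln(1+w)\ge0$, because $-\ln w\ge1-w$ and $\ln(1+w)\le w$. Thus $H\le0$ on $(0,1]$, which proves \eqref{elem}.

Now normalise $x$ and $y$ by $x^m+y^m=2$, and put $P:=(xy)^m\in(0,1]$ and $S:=(x+y)^m$. Then $G=2(2-S)/P$. As $2m\le1$, we have $S^2\le x^{2m}+y^{2m}=4-2P\le(2-P/2)^2$, whence $G\ge1$. By \eqref{elem} with $\kappa=2m$ and the convexity of the square,
\begin{equation*}
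S^2\ge4(1-P)+2^{2m}P\ge\left(2(1-P)+2^mP\right)^2\ ,
\end{equation*}
whence $G\le2(2-2^m)$.
\end{proof}

\begin{proposition}\label{propG}
We have $\varrho_c\ge2(\bb_m-1)/\sup G$. Every profile has mass smaller than $2(\bb_m-1)/\inf G$, and every stationary solution has mass at most $2(\bb_m-1)/\inf G$.
\end{proposition}

\begin{proof}
By the equality case $r=\infty$ of \eqref{critF} and \eqref{critC},
\begin{equation*}
\gamma\int_0^\infty(J_F-J_C)s^{-\lambda}\dd s=(\bb_m-1)N_0-\frac12\iint G(x,y)\,\mu(\mathrm{d}x)\mu(\mathrm{d}y)\ .
\end{equation*}
The left-hand side is non-positive for a subsolution and zero for a stationary solution. For a profile $\varphi$, it equals $\gamma M_m(\varphi)>0$ by \eqref{eq}.
\end{proof}

For $m=0$, this is the computation of Vigil and Ziff \cite{VZ89}.

%%%%%%%%%%%%%%%%
\section{Comparison arguments when $\beta=1$}\label{sec5}
%%%%%%%%%%%%%%%%

Throughout this section, $\beta=1$, so that $\gamma=\alpha$. For $\mu\in\mathcal{Y}$ and $p\ge0$, we set
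\begin{equation*}
u(p):=\int\left(1-e^{-px}\right)\mu(\mathrm{d}x)\ ,\qquad v(p):=\int x^{\alpha-1}\left(1-e^{-px}\right)\mu(\mathrm{d}x)\ ,
\end{equation*}
and $\mathcal{B}v(p):=\int_0^1v(pz)\,B(\mathrm{d}z)$. The functions $u$ and $v$ are increasing and strictly concave and vanish at zero. Moreover, $u(\infty)=N_0$, $u'(0)=N_1$, and $v'(0)=N_\alpha$. For the increasing function $\psi(x)=-(1-e^{-px})/x$, $p>0$, the identities \eqref{JC}, \eqref{JF}, and \eqref{sym} give
\begin{equation*}
\int_0^\infty J_C\,\psi'\dd s=u(p)v(p)\ ,\qquad\int_0^\infty J_F\,\psi'\dd s=\mathcal{B}v(p)-v(p)\ .
\end{equation*}
Consequently, subsolutions satisfy
\begin{equation}\label{bsub}
\mathcal{B}v\le(1+u)v\ ,
\end{equation}
with equality for stationary solutions. By \eqref{eq}, profiles satisfy
\begin{equation}\label{bprof}
\mathcal{B}v=(1+u)v+E\ ,
\end{equation}
where
\begin{equation*}
E(p):=\int_0^\infty\left(1-(1+px)e^{-px}\right)\varphi(x)\dd x=pu(p)-\int_0^pu(q)\dd q\ .
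\end{equation*}
The function $E$ is positive and increasing on $(0,\infty)$.

\subsection{Uniqueness for the multiplicative kernel}

\begin{proposition}\label{propuniq}
If $\lambda=2$, then two profiles with the same mass coincide.
\end{proposition}

\begin{proof}
Here $v=u$. Consider two profiles with masses $\varrho_1$, $\varrho_2$ and transforms $u_1$, $u_2$, and set $d:=u_1-u_2$. By \eqref{bprof},
\begin{equation}\label{diff}
(1+p+u_1(p)+u_2(p))\,d(p)=\int_0^pd(q)\dd q+\int_0^1d(pz)\,B(\mathrm{d}z)\ .
\end{equation}
The function $\delta(p):=d(p)/p$ extends continuously to $[0,\infty)$, and we may assume that $\delta(0)\ge0$.

Suppose first that $\delta(0)=0$. If $\delta$ does not vanish identically on some interval $[0,P]$, then $|\delta|$ attains its maximum over this interval at some $p>0$. At this point, \eqref{diff} gives $(1+p)|\delta(p)|\le(1+p/2)|\delta(p)|$, which is absurd. Hence $u_1=u_2$, and the two profiles coincide.

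Suppose now that $\delta(0)>0$. At a first positive zero of $d$, the right-hand side of \eqref{diff} would be positive, so that $d>0$ on $(0,\infty)$. With $Z(p):=\int_0^pd(q)\dd q$ and $A:=1+\varrho_1+\varrho_2$, we infer from \eqref{diff} that $(A+p)Z'\ge Z$. Therefore $Z(p)/(A+p)$ is non-decreasing, and $d(p)\ge Z(1)/(A+1)>0$ for $p\ge1$. Letting $p\to\infty$ gives $\varrho_1>\varrho_2$.
\end{proof}

\subsection{A comparison principle for power laws}

We now assume that $\alpha<1$ and $B(\mathrm{d}z)=kz^{k-2}\dd z$ with $k:=\nu+2>\alpha$, which is the setting of Theorem~\ref{thm}~(c). For $\mu\in\mathcal{Y}$, we define
\begin{equation*}
\Phi:=\frac{\mathcal{B}v}{v}\ ,\qquad V(p):=\int_0^pv(q)q^{k-2}\dd q\ .
\end{equation*}
Then $\mathcal{B}v(p)=kp^{1-k}V(p)$, and so
\begin{equation}\label{logder}
\frac{pV'(p)}{V(p)}=\frac{k}{\Phi(p)}\ ,\qquad p>0\ .
\end{equation}
The function $\Phi$ is continuous, $\Phi(0+)=1$, and $\Phi>1$ on $(0,\infty)$ by the strict concavity of $v$. We shall also use the formulas
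\begin{align}
N_0-u(p)&=\kappa_1\int_p^\infty[v(q)-v(p)](q-p)^{\alpha-2}\dd q\ ,\qquad p\ge0\ ,\label{frac1}\\
N_1&=\kappa_2\int_0^\infty[v'(0)q-v(q)]q^{\alpha-3}\dd q\ ,\label{frac2}
\end{align}
in which $\kappa_1$ and $\kappa_2$ are positive and depend only on $\alpha$. They follow from Tonelli's theorem, since $\int_0^\infty(1-e^{-qx})q^{\alpha-2}\dd q$ and $\int_0^\infty(qx-1+e^{-qx})q^{\alpha-3}\dd q$ are finite positive multiples of $x^{1-\alpha}$ and $x^{2-\alpha}$, respectively.

In the next two statements, $\mu_1$ and $\mu_2$ belong to $\mathcal{Y}$ and satisfy $N_1(\mu_i)<\infty$. Their masses are denoted by $\varrho_i$, and the associated functions by $u_i$, $v_i$, $V_i$, and $\Phi_i$.

\begin{lemma}\label{lemtouch}
Assume that $\Phi_1\ge\Phi_2$ on $(0,\infty)$. Then
\begin{itemize}
\item[(a)] $u_1'(0)/\varrho_1\ge u_2'(0)/\varrho_2$;
\item[(b)] $u_1(p)/\varrho_1\ge u_2(p)/\varrho_2$ at each point $p>0$ where $\Phi_1(p)=\Phi_2(p)$.
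\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{logder}, the ratio $V_1/V_2$ is non-increasing, and
\begin{equation}\label{ratio}
\frac{v_1}{v_2}=\frac{V_1}{V_2}\,\frac{\Phi_2}{\Phi_1}\le\frac{V_1}{V_2}\ .
\end{equation}

(a) The limit of $V_1/V_2$ at zero is $\theta:=v_1'(0)/v_2'(0)$, so that $v_1\le\theta v_2$ by \eqref{ratio}. Then \eqref{frac1} with $p=0$ gives $\varrho_1\le\theta\varrho_2$, while \eqref{frac2} gives $N_1(\mu_1)\ge\theta N_1(\mu_2)$.

(b) Set $\theta:=V_1(p)/V_2(p)$, $w:=v_1-\theta v_2$, and $W:=V_1-\theta V_2$. By \eqref{ratio}, $w(p)=0$ and $w\le0$ on $(p,\infty)$. Moreover, $W\ge0$ on $(0,p)$, $W(p)=0$, and $W(q)=O(q^k)$ as $q\to0$. An integration by parts gives
\begin{equation}\label{ibp}
\int_0^pw(q)q^{\alpha-2}\dd q=\int_0^pW'(q)q^{\alpha-k}\dd q=(k-\alpha)\int_0^pW(q)q^{\alpha-k-1}\dd q\ge0\ .
\end{equation}
Put
\begin{equation*}
A:=-\kappa_1\int_p^\infty w(q)q^{\alpha-2}\dd q\ge0\ ,\qquad P_i:=\varrho_i-u_i(p)\in(0,\varrho_i)\ .
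\end{equation*}
From \eqref{frac1} at zero and \eqref{ibp}, we deduce that $\varrho_1-\theta\varrho_2\ge-A$. From \eqref{frac1} at $p$ and the inequality $(q-p)^{\alpha-2}\ge q^{\alpha-2}$, we deduce that $P_1-\theta P_2\le-A$. Therefore
\begin{equation*}
P_1\le\theta\varrho_2\frac{P_2}{\varrho_2}-A\le(\varrho_1+A)\frac{P_2}{\varrho_2}-A\le\varrho_1\frac{P_2}{\varrho_2}\ ,
\end{equation*}
which is the claim.
\end{proof}

\begin{proposition}\label{propcomp}
If $\Phi_1\ge1+u_1$ and $\Phi_2\le1+u_2$ on $(0,\infty)$, then $\varrho_1\le\varrho_2$.
\end{proposition}

\begin{proof}
Assume that $\varrho_1>\varrho_2$, and let $\mathcal{S}$ be the set of all $r>0$ such that $\Phi_1(rp)\ge\Phi_2(p)$ for every $p>0$. There is $p_0>0$ with $u_1(p_0)=\varrho_2$. By concavity, for $r$ large enough and all $p>0$,
\begin{equation*}
u_1(rp)\ge\varrho_2\min\{1,rp/p_0\}\ge\min\{\varrho_2,u_2'(0)p\}\ge u_2(p)\ ,
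\end{equation*}
so that $\mathcal{S}\ne\emptyset$. As $\Phi_1(0+)=1<\Phi_2(1)$, the set $\mathcal{S}$ has a positive infimum $r_*$, which belongs to $\mathcal{S}$ by continuity. Replacing $\mu_1$ by its image under $x\mapsto r_*x$ replaces $u_1$ and $\Phi_1$ by $u_1(r_*\cdot)$ and $\Phi_1(r_*\cdot)$, and leaves $\varrho_1$ unchanged. We may thus assume that $r_*=1$, and Lemma~\ref{lemtouch} applies.

If $\Phi_1(p)=\Phi_2(p)$ for some $p>0$, then Lemma~\ref{lemtouch}~(b) gives $u_1(p)>u_2(p)$, and hence
\begin{equation*}
\Phi_1(p)\ge1+u_1(p)>1+u_2(p)\ge\Phi_2(p)\ ,
\end{equation*}
a contradiction. Thus $\Phi_1>\Phi_2$ on $(0,\infty)$.

Next, $u_1'(0)>u_2'(0)$ by Lemma~\ref{lemtouch}~(a), and $u_1(\infty)>u_2(\infty)$. Hence there are $r_0\in(0,1)$ and $0<p_1<p_2$ such that $u_1(r_0p)\ge u_2(p)$ for $p\notin[p_1,p_2]$. Since $u_1$ is increasing, we have $\Phi_1(rp)\ge\Phi_2(p)$ for these values of $p$ and all $r\in[r_0,1]$. By uniform continuity, the same inequality holds on $[p_1,p_2]$ when $r$ is close to one. This contradicts $r_*=1$.
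\end{proof}

\begin{proposition}\label{propsharp}
Every profile has mass smaller than $\varrho_c$, and every stationary solution has mass $\varrho_c$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemmom} and \eqref{bsub}, any subsolution may serve as $\mu_2$ in Proposition~\ref{propcomp}. Hence $N_0(\mu_1)\le\varrho_c$ whenever $\mu_1\in\mathcal{Y}$ satisfies $N_1(\mu_1)<\infty$ and $\Phi_1\ge1+u_1$. This applies to stationary solutions, whose mass is also at least $\varrho_c$ by definition.

Now let $\varphi$ be a profile with mass distribution $\mu$. We claim that
\begin{equation*}
\delta:=\inf_{p>0}\frac{E(p)}{u(p)v(p)}>0\ .
\end{equation*}
The quotient is continuous and positive, and it tends to $1/(2N_\alpha)$ as $p\to0$. As $u$ is bounded, it remains to show that $E/v$ stays away from zero at infinity. Recall that $\bb_m<\infty$ for $m>1-k$. If $k\ge1$, then $v\le M_\alpha(\varphi)<\infty$ by Proposition~\ref{prop1}~(a), and we conclude because $E$ is increasing. If $k<1$, we choose $\xi\in(0,1-k)$ with $\alpha+\xi>1-k$. Then $v(p)\le M_{\alpha+\xi}(\varphi)p^\xi$, and this moment is finite by Proposition~\ref{prop1}~(a), while $\mathcal{B}v(p)\ge kV(1)p^{1-k}$ for $p\ge1$. By \eqref{bprof}, $E/v=\Phi-1-u\to\infty$ as $p\to\infty$. The claim is proved.

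The measure $\mu_1:=(1+\delta)\mu$ satisfies $\Phi_1=\Phi\ge1+(1+\delta)u=1+u_1$ by \eqref{bprof}. Therefore $(1+\delta)M_1(\varphi)\le\varrho_c$.
\end{proof}

%%%%%%%%%%%%%%%%
\section{The set of masses}\label{sec6}
%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{thm}]
By Lemma~\ref{lemflux}, there is no profile when $\bb_{\ln}=\infty$. Assume that $\bb_{\ln}<\infty$ and let $\varrho\in(0,\varrho_c)$. Lemma~\ref{lemex} provides an $h$-profile of mass $\varrho$ for each $h\in(0,1/2)$. Since no subsolution has mass at most $\varrho$, Proposition~\ref{propalt} gives $\varrho\in\mathcal{R}$. Hence
\begin{equation}\label{incl}
(0,\varrho_c)\subset\mathcal{R}\ .
\end{equation}

(a) If $\beta<1$ or $\bb_{2-\lambda}=\infty$, then $\varrho_c=\infty$ by Proposition~\ref{propliou}. Otherwise, $\mathcal{R}$ is bounded by Proposition~\ref{propG}, and $\varrho_c<\infty$ by \eqref{incl}.

(b) Uniqueness is Proposition~\ref{propuniq}, and the case $\bb_0=\infty$ is covered by (a). If $\bb_0<\infty$, then $G\equiv2$, and Proposition~\ref{propG} gives $\varrho_c\ge\bb_0-1$ and $\mathcal{R}\subset(0,\bb_0-1)$. By \eqref{incl}, $\varrho_c=\bb_0-1$ and $\mathcal{R}=(0,\varrho_c)$. Proposition~\ref{propG} also shows that every stationary solution has mass $\varrho_c$.

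(c) This statement follows from \eqref{incl} and Proposition~\ref{propsharp}, which also gives the mass of stationary solutions.

(d) The first bound is Proposition~\ref{propliou} with $g(\infty)=1$. Assume that $\lambda\ge3/2$. Proposition~\ref{propG}, Lemma~\ref{lemG}, and \eqref{incl} give
\begin{equation*}
\frac{\bb_{2-\lambda}-1}{2-2^{2-\lambda}}\le\varrho_c\le\sup\mathcal{R}\le2(\bb_{2-\lambda}-1)\ .
\end{equation*}
As $v$ is increasing, $\mathcal{B}v\le\bb_0v$. Thus \eqref{bprof} gives $u\le\bb_0-1$ for every profile, and so $\sup\mathcal{R}\le\bb_0-1$. Finally,
\begin{equation*}
\bb_{2-\lambda}-1=\int_0^1z(z^{-\gamma}-1)\,B(\mathrm{d}z)>\gamma\bb_{\ln}\ ,\qquad2-2^{2-\lambda}=2(1-2^{-\gamma})<2\gamma\ln2\ ,
\end{equation*}
which proves the first inequality in \eqref{bounds}. The same computation shows that $\varrho_c>\varrho_\star$ when $\lambda=2$.

It remains to construct a stationary solution in case (b) with $\bb_0<\infty$ and in case (c). In both cases, $\mathcal{R}=(0,\varrho_c)$ with $\varrho_c<\infty$. We apply Proposition~\ref{propalt}, with $h_n=0$, to a sequence of profiles whose masses increase to $\varrho_c$. Since $\varrho_c\notin\mathcal{R}$, the second alternative occurs and provides a stationary solution.
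\end{proof}

\end{document}
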